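\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\supp{\mathop{\rm supp}}
\def\wid{\mathop{\rm wid}}
\def\dv{\mathop{\rm div}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\d{{\rm d}}\def\pd{\partial}\def\w{\wedge}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\epsilon}\def\la{\lambda}\def\si{\sigma}\def\th{\theta}
\def\om{\omega}\def\Om{\Omega}\def\vp{\varphi}\def\De{\Delta}
\def\ha{{\textstyle\frac12}}
\begin{document}
\title{Special Lagrangian fibrations are unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

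\section{Introduction}
\label{s1}

The SYZ Conjecture \cite{SYZ} predicts that suitable Calabi--Yau
$m$-folds are fibred by special Lagrangian (SL) tori, some of which
are singular. When $m=2$ the fibres are holomorphic curves for another
complex structure, and positivity of intersections keeps them apart.
When $m=3$ there is no such principle in general. Joyce
\cite[\S 6--\S 7]{Joyc2} found one for SL 3-folds invariant under a
${\rm U}(1)$-action, valid even at singular points, and used it to
build SL fibrations with singular fibres. In \cite[\S 7]{Joyc3} he
showed with ${\rm U}(1)$-invariant models how a smooth fibration, whose
singular fibres are singular along circles, can deform to a piecewise
smooth fibration whose discriminant is a ribbon.

The basic question left by this work is whether a fibration survives a
small deformation which has no symmetry. Joyce \cite[\S 3]{Joyc3} calls
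a property of an SL fibration {\it generic} if, for every nearby
K\"ahler form in the same class, there is a nearby SL fibration with
that property. The first property he lists as possibly generic, or
possibly not, is {\it existence}. See also \cite[\S 11.6]{Joyc1}.

We shall show that existence is not generic, and that it fails already
at the simplest singular fibre, a circle times a nodal torus. We call
such a fibre {\it ordinary} (Definition~\ref{ord}). An {\it SL
fibration of class} $\ga$ is a continuous map whose fibres are
supports of SL integral cycles in the homology class $\ga$. Nothing is
assumed about its singularities.

\begin{thm}
\label{main}
Let $(M,J,\om,\Om)$ be an almost Calabi--Yau $3$-fold, and
$f:U\to D$ an SL fibration of an open set in $M$ with an ordinary
singular fibre. Then each nonsingular fibre $N_*$ of $f$ has a
neighbourhood $W$ with the following property. For all $k\ge4$ and
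$\ep_*>0$ there is a nonempty $C^k$-open set $\mathcal U$ of K\"ahler
forms in the class $[\om]$, all within $\ep_*$ of $\om$ in $C^k$, such
that for $\om'\in\mathcal U$ no SL fibration of $(M,J,\om',\Om)$ of
class $[N_*]$ has a fibre in $W$.
\end{thm}

In the standard example we can drop $W$, and raise the dimension.

\begin{thm}
\label{k3}
Let $m\ge3$, and let $M=K3\times T^{2m-4}$ have the Ricci-flat product
metric $\om$ and product SL fibration of Example~\ref{k3ex}, with
fibre class $\ga$. Then every $C^\infty$ neighbourhood of $\om$
contains a nonempty open set of K\"ahler forms in $[\om]$ for which
$M$ has no SL fibration of class $\ga$.
\end{thm}

The obstruction is not cohomological, since every nonsingular fibre
persists under small changes of $\om$ in its class. It is also not
removed by taking the perturbation generic, since $\mathcal U$ is open.
What goes wrong is that nonsingular tori in the fibre family intersect
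each other. As in \cite{Joyc3} we vary the metric among all K\"ahler
metrics. The metrics in $\mathcal U$ are not Ricci-flat, and we do not
claim that they are dense near~$\om$.

Here is the idea. Near the singular circle the fibres are $pq=b$, $y=c$
in coordinates $(p,q,x,y)\in\C^2\times\R/\Z\times\R$. We make a torus
of the shape $pq=\de^{\la(x)}$ special Lagrangian by a perturbation of
$\om$ which tends to zero in $C^k$ as $\de\to0$. The harmonic 1-form
which runs through its neck has flux density proportional to
$1/\la(x)$. So although the perturbation is tiny, the flux can be
concentrated on a short arc of the circle. Away from this arc the flow
has a stagnation point. With ${\rm U}(1)$ symmetry the point lies on
the axis $p=q=0$, which is not part of the torus, but a slight
asymmetry moves it onto the torus. Then nearby SL tori meet. Finally we
open the neck, to show that this torus lies in the same family as the
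fibres far from the singular one.

Bryant \cite{Brya} and Matessi \cite{Mate} showed that an SL 3-torus in
a noncompact Calabi--Yau 3-fold can have harmonic 1-forms with zeroes,
and Matessi used the degree of a zero to show that its deformations
intersect. We use that observation in \S\ref{s22}. Their examples are
not small perturbations of a given fibration. Yuan \cite{Yuan} gave an
exact K\"ahler form on $(\C^*)^2$ with no global SYZ fibration. In the
positive direction, Li \cite{Li} constructed SL fibrations away from
the singular fibres, and Englebert \cite{Engl} studied the stability of
Cayley fibrations whose singularities are isolated and conical. The
device of choosing a submanifold first and adjusting the metric
afterwards is familiar from Simon \cite{Simo2}.

Section \ref{s2} gives background, and a criterion for a family of SL
tori to contain no fibre. Section \ref{s3} constructs the tori, and
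\S\ref{s4} finds their harmonic 1-forms in the limit $\de\to0$. Section
\ref{s5} opens the neck, and \S\ref{s6} proves the theorems.

\section{Special Lagrangian fibrations}
\label{s2}

\subsection{Almost Calabi--Yau $m$-folds}
\label{s21}

We follow \cite{HaLa,Joyc1}. An {\it almost Calabi--Yau $m$-fold}
$(M,J,\om,\Om)$ is a compact complex $m$-manifold with a K\"ahler
metric $g$, with K\"ahler form $\om$, and a nowhere zero holomorphic
$m$-form $\Om$. Write $\psi=\Im\Om$. An {\it SL $m$-fold} is a real
$m$-dimensional submanifold on which $\om$ and $\psi$ vanish. Let $w$ be
the modulus of $\Om$ on a unitary frame. Then $\Re\Om$ is a calibration
for $w^{2/m}g$, and an {\it SL cycle} is an integral cycle which it
calibrates. The mass of an SL cycle depends only on its homology class.

We keep $J,\Om$ fixed, and $\om'$ will always be a K\"ahler form
cohomologous to $\om$. We use freely the compactness theorem, the
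monotonicity formula, Allard's theorem and the mean value inequality
for minimal submanifolds \cite{Simo1}. These hold uniformly for $\om'$
near $\om$ in $C^4$.

On an SL $m$-fold $L$ we define $\dv$ and $\De$ using the induced metric
and the volume form $\Re\Om|_L$, and call a closed 1-form {\it harmonic}
if its divergence is zero. The mean curvature of $L$ is
$(\nabla\log w)^\perp$, so a function $\phi$ on $M$ satisfies
\begin{equation}
\De(\phi|_L)={\rm tr}_{TL}\nabla^2\phi+g(\nabla\log w,\nabla\phi).
\label{lap}
\end{equation}
We identify a 1-form $\al$ on $L$ with the normal field $J\al^\sharp$.
The linearized SL equation then says that $\al$ is harmonic. The next
result is due to McLean \cite{McLe}; see \cite[\S 9]{Joyc1} for this
version.

\begin{thm}
\label{mclean}
Let $L$ be a compact SL $m$-fold. For $\om'$ near $\om$ in $C^4$, the
SL $m$-folds for $\om'$ which are $C^1$-close to $L$ form a smooth
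family parametrized by a ball in $H^1(L,\R)$, and depending
continuously on $\om'$. When $\om'=\om$, the member with parameter $b$
is the graph of $\al_b+O(|b|^2)$, where $\al_b$ is the harmonic form in
the class $b$.
\end{thm}

In particular, a compact path of SL $m$-folds persists under small
changes of $\om$ in its class.

\begin{lem}
\label{allard}
Let $L$ be a compact, connected SL $m$-fold with compact tubular
neighbourhood $K$. Let $\om_i\to\om$ in $C^4$, and let $C_i$ be SL
cycles for $\om_i$ homologous to $L$, such that $K\cap\supp C_i$ is
nonempty and lies within distance $o(1)$ of $L$. Then for large $i$,
$C_i$ is a multiplicity one graph over $L$, and $C_i\to L$ in $C^1$.
\end{lem}

\begin{proof}
The part of $C_i$ in $K$ is a cycle. Its mass is bounded below by
monotonicity, and above by the mass of $L$. Any limit is a positive
multiple of $L$, and so is $L$. By Allard's theorem this part is a
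graph. It is then homologous to $L$, so it carries all the mass of~$C_i$.
\end{proof}

\subsection{Tori which cannot be fibres}
\label{s22}

\begin{dfn}
An {\it SL fibration of class} $\ga\in H_m(M,\Z)$ is a continuous
surjection $F$ from $M$ to a Hausdorff space, each fibre of which is the
support of an SL cycle of class $\ga$.
\end{dfn}

This is the definition in \cite[\S 3]{Joyc3}, together with the
requirement that the cycles be homologous. That is automatic if they
vary continuously over a connected base.

\begin{dfn}
\label{crossed}
An SL $m$-torus $L$ is {\it crossed} if there are harmonic 1-forms
$\be,\xi_1,\ldots,\xi_{m-2}$ and a compact annulus $A\subset L$ such
that the $\xi_j$ are linearly independent at each point of $A$, and the
section $\be$ of the rank two bundle
$T^*L|_A/\langle\xi_1,\ldots,\xi_{m-2}\rangle$ is nonzero on $\pd A$,
with different winding numbers on the two boundary circles. Here the
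circles are oriented so as to be homotopic.
\end{dfn}

Being crossed is an open condition on $L$ and $\om$.

\begin{prop}
\label{nofibre}
Let $\mathcal M$ be a connected component of the moduli space of
embedded SL $m$-tori of class $\ga$. If $\mathcal M$ contains a crossed
torus, then no member of $\mathcal M$ is a fibre of an SL fibration of
class~$\ga$.
\end{prop}

\begin{proof}
Let $F$ be such a fibration. We first show that the fibres of $F$ form
an open and closed subset of $\mathcal M$. If $L$ is a limit of fibres
then $F$ is constant on $L$, so $L\subset\supp C$ for a fibre cycle $C$.
As $C$ has density at least 1 on its support, and the same mass as $L$,
we have $C=L$.

Now let $L\in\mathcal M$ be a fibre, and take a small $m$-disc
transverse to $L$. By continuity of $F$ and Lemma~\ref{allard}, the
fibre through each point of the disc is a $C^1$-small graph over $L$,
which meets the disc once and depends continuously on the point. This
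gives a continuous injection of the disc into the $m$-manifold
$\mathcal M$. Its image is open, by invariance of domain.

So if one member of $\mathcal M$ is a fibre then all are, and distinct
members are disjoint. But let $L$ be crossed. For large $C$, the map
$(z,c)\mapsto\be(z)+\sum_jc_j\xi_j(z)$ on $A\times[-C,C]^{m-2}$ is
nonzero on the boundary. Its degree is, up to sign, the difference of
the two winding numbers. By Theorem~\ref{mclean}, for small $t\ne0$
there is therefore a $c$ such that the deformation of $L$ with
parameter $t[\be+\sum_jc_j\xi_j]\ne0$ meets $L$. This is a
contradiction.
\end{proof}

\subsection{Ordinary singular fibres}
\label{s23}

From now on $m=3$, unless we say otherwise.

\begin{dfn}
\label{ord}
Let $U\subset M$ be open, $D$ a small ball about 0 in $\C\times\R$, and
$f=(\pi,y):U\to D$ a smooth proper map with connected SL fibres
$N_{b,c}$. We call $N_0=f^{-1}(0)$ an {\it ordinary singular fibre} if
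some open subset of $U$ has coordinates $(p,q,x,y)$, with $p,q\in\C$,
$|p|,|q|<4$, $x\in\R/\Z$ and $(pq,y)\in D$, in which
\begin{equation*}
\om=\Re(\d p\w\d q)+\d x\w\d y,\qquad \pi=pq,
\end{equation*}
and if $f$ is a submersion outside $Z=\{p=q=0\}$, and $N_0\setminus Z$
is connected.
\end{dfn}

This is the normal form of a focus-focus singularity times a circle
\cite{MiZu}. The coordinates need not be holomorphic. The number 4 is
immaterial, as we may multiply $\om$ by a constant. The fibres with
$b\ne0$ are 3-tori.

\begin{ex}
\label{k3ex}
Take an elliptic K3 surface $Y$ with a nodal fibre of type $I_1$, and a
Ricci-flat K\"ahler metric on it. Hyperk\"ahler rotation gives a
Calabi--Yau structure $(\om_Y,\Om_Y)$ for which the elliptic fibres are
SL. The original K\"ahler form is $\Re\Om_Y$, and $\om_Y$ is the real
part of the original holomorphic 2-form. Let $M=Y\times(\C/\Z^2)^{m-2}$
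with the product structure, and coordinates $x_j+iy_j$ on the tori. The
elliptic fibration and the $y_j$ define an SL fibration of $M$. When
$m=3$ its nodal fibres are ordinary, by the holomorphic Morse lemma with
a volume form \cite{Vey}.
\end{ex}

Fix $f$ as in Definition~\ref{ord}. Let $P=\ker\d f$ on
$U\setminus Z$. Let $\rho$ be a smooth function there which equals
$(|p|^2+|q|^2)^{1/2}$ where this is at most 3, and lies in $(3,4]$
elsewhere. Moving the fibres in the three base directions shows that
\begin{equation}
\text{$\d\log|p|$, $\d\log|q|$ and $\d x$ are harmonic on each fibre,
where defined.}
\label{harm}
\end{equation}

We shall often rescale about a point of $Z$. The limit is the
{\it flat model}, $\R^6$ with the constant structure at that point.

\begin{lem}
\label{model}
In the flat model, $\iota_{\pd_x}\psi=\kappa\Im(\d p\w\d q)$ on
$\{y=0\}$ for some $\kappa\ne0$, and the quotient metric on
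$\{y=0\}/\pd_x=\C^2$ is Hermitian for the coordinates $(p,q)$. Any SL
$3$-fold in $\{y=0\}$ is tangent to $\pd_x$, and is locally the
Riemannian product of $\R$ and a holomorphic curve in $\C^2$.
\end{lem}

\begin{proof}
The vector $\pd_x$ spans the kernel of $\om$ on $\{y=0\}$, so it is
tangent to any Lagrangian there. On the quotient, $\om$ and
$\iota_{\pd_x}\psi$ are nonzero orthogonal self-dual forms. Their common
null planes are thus the complex lines of an orthogonal complex
structure. By continuity, $\iota_{\pd_x}\psi$ vanishes on each line
$\C\cdot(p,-q)$, that is, on every complex line for the coordinates
$(p,q)$. So it is a combination of the real and imaginary parts of
$\d p\w\d q$, and it is orthogonal to the real part. The lemma follows.
\end{proof}

\begin{dfn}
\label{good}
A compact 3-manifold $L\subset U\setminus Z$ is {\it $\eta$-good} if
\begin{itemize}
\item[(a)] the angle between $TL$ and $P$ is everywhere at most $\eta$, and
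\item[(b)] there is a normal field on $N_0\cap\{\rho\ge\ha\}$ of $C^1$
norm at most $\eta$, whose graph lies in $L$ and contains
$L\cap\{\rho\ge1\}$.
\end{itemize}
\end{dfn}

Suppose $\eta$ is small, and put $\mu=|p|^2-|q|^2$, so that
$\rho^4=\mu^2+4|\pi|^2$ near $Z$. Call $L\cap\{|\mu|\le2\}$ the
{\it neck} and $L\cap\{\mu=0\}$ the {\it waist}. By (a), $(\mu,x)$ is a
submersion on the neck, and by (b) its fibres are circles. Let $n(x)$ be
the least value of $\rho$ on the waist circle over $x$. We have
$|\d\pi|\le C\eta\rho$ and $|\d y|\le C\eta$ on $L$. Integrating along
these circles, and along the gradient lines of $\mu$ in the slices
$x=$ constant, gives
\begin{equation}
\rho^2\asymp|\mu|+n(x)^2,\qquad |n(x)-n(x')|\le C\eta|x-x'|.
\label{shape}
\end{equation}
The halves $\mu\ge0$ and $\mu\le0$ of the neck are Lipschitz graphs over
the $(p,x)$ and $(q,x)$ planes, with uniform constants. If $L$ is SL, it
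satisfies uniform $C^{3}$ estimates on balls of radius $c\rho$ after
rescaling, by Allard's theorem.

\section{SL tori with necks of varying width}
\label{s3}

Fix $k\ge4$, a smooth function $\la:\R/\Z\to[1,\infty)$, and a smooth
symmetric 2-tensor $\Theta$ on $N_0$ supported in a small ball in
$\{\rho>3\}$. For small $\de>0$ set
\begin{equation*}
v(x)=\de^{\la(x)},\qquad \ell=|\log\de|.
\end{equation*}

\begin{prop}
\label{build}
For small $\ep\in\R$ and all sufficiently small $\de$ there are a
K\"ahler form $\om_\de=\om+\d\d^c\vp$ and an SL $3$-torus $L_\de$ for
$\om_\de$, isotopic to $N_{\de,0}$, such that as $\de\to0$:
\begin{itemize}
\item[\rm(i)] $\|\om_\de-\om\|_{C^k}\le C_\Theta|\ep|+O(\de^{1/3})$,
and the first term is absent on $\{\rho\le3\}$.
\item[\rm(ii)] $L_\de$ is $O(\de^{1/3})$-good. Away from $Z$ it
converges to $N_0$ in $C^3$, and its induced metric converges to
$g+\ep\Theta$ in $C^2$.
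\item[\rm(iii)] $|\pi-v|=o(v+\rho^3)$ and $|y|=o(v^{3/4}+\rho^2)$ on
$L_\de\cap\{\rho\le2\}$. Where $\ha\le|p/q|\le2$ we have
$|\nabla^j(\pi/v-1)|=O(\de^{1/3}\rho^{-j})$ on $L_\de$ for $j\le2$.
\item[\rm(iv)] If $(\la,\ep)$ is replaced by $(1+s(\la-1),s\ep)$ for
$s\in[0,1]$, then these estimates are uniform in $s$, and
$(\om_\de,L_\de)$ depends continuously on $s$. At $s=0$ it is
$(\om,N_{\de,0})$.
\end{itemize}
\end{prop}

The proof takes up the rest of this section. We first make a Lagrangian
torus whose phase error vanishes to high order in $\rho$. We then move
the error from $\psi$ to $\om$, and absorb it in a K\"ahler potential.

\subsection{An approximate solution}
\label{s31}

Where $p\ne0$ put $\zeta=\log p$. Then
$\om=\Re(\d\zeta\w\d\pi)+\d x\w\d y$, so each real function
$S(\zeta,x)$ defines a Lagrangian $\pi=2\,\pd S/\pd\zeta$,
$y=\pd S/\pd x$. Write $\zeta=\ha\log v(x)+t+i\th$ and take
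$S=v(x)\bigl(t+\ha+u(t,\th,x)\bigr)$. The Lagrangian is
\begin{equation}
p=\sqrt v\,{\rm e}^{t+i\th},\quad
q=\sqrt v\,{\rm e}^{-t-i\th}(1+u_t-iu_\th),\quad
y=\Bigl(\pd_x-\frac{v_x}{2v}\,\pd_t\Bigr)S.
\label{ansatz}
\end{equation}
When $u=0$ this is $pq=v(x)$, $y=v_xt$.

Put $R=\sqrt v\cosh t$. We work where $R\le2$, so that $|t|\le C\ell$.
Say that a function is $O_*(a)$ if it and each of its derivatives in
$(t,\th,x)$ are bounded by $C\ell^Ca$, where $C$ may depend on the
derivative but not on $\de$. For example $v=O_*(v)$ and $t=O_*(1)$. Fix
$K\ge k+2$ and $\ga=1/(4K+4)$. We consider only $u=O_*(R)$ supported
where $R\le2\de^\ga$, so that $u$ is small and $\rho\asymp R$.

\begin{lem}
\label{expand}
The restriction of $\psi$ to \eqref{ansatz} is
\begin{equation*}
-\kappa(x)\,v\,\bigl(u_{tt}+u_{\th\th}+E(u)\bigr)\,\d t\w\d\th\w\d x,
\end{equation*}
where $\kappa$ is as in Lemma~\ref{model} and $E(u)=O_*(R)$. If
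$u-u'=O_*(R^j)$ then $E(u)-E(u')=O_*(R^{j+1})$.
\end{lem}

\begin{proof}
On \eqref{ansatz} we have $p,\d p=O_*(\sqrt v\,{\rm e}^t)$,
$q,\d q=O_*(\sqrt v\,{\rm e}^{-t})$ and $y,\d y=O_*(v)$. So a product
of a factor of $p$-type with one of $q$-type is $O_*(v)$. Expand $\psi$
in $\d p,\d\bar p,\d q,\d\bar q,\d x,\d y$. Each term containing $\d y$
is $O_*(vR)$. So is each term containing neither $\d x$ nor $\d y$, as
it has three factors which are not all of one type.

The coefficient of $\d p\w\d\bar p\w\d x$ vanishes on $q=0$, since
$\psi$ vanishes on the fibres $N_{0,c}$. So this term is $O_*(vR)$, and
similarly for $\d q\w\d\bar q\w\d x$. In the remaining terms we may
replace the coefficients by their values at $(0,0,x,0)$, with error
$O_*(vR)$. By Lemma~\ref{model} this leaves
\begin{equation*}
\kappa\Im(\d\zeta\w\d\pi)\w\d x
=-\kappa v(u_{tt}+u_{\th\th})\,\d t\w\d\th\w\d x.
\end{equation*}
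Replacing $u$ by $u'$ changes $q,\d q,y,\d y$ by $O_*(R^j)$ times the
bounds above, which gives the last claim.
\end{proof}

Let $r=O_*(R^j)$ have compact support in $t$. Then we can solve
$u_{tt}+u_{\th\th}=r$ with $u=O_*(R^j)$. To see this, expand in Fourier
modes ${\rm e}^{in\th}$. For $|n|\le j$ integrate the o.d.e.\ from
$t=0$ with zero initial data, which loses at most a factor $1+|t|$
against the weight $\cosh^jt$. For $|n|>j$ convolve with
$-{\rm e}^{-|n||t|}/2|n|$, which preserves the weight. These operators
commute with $\pd_\th$ and $\pd_x$, and the $t$-derivatives are
controlled by the o.d.e.

Let $\chi=\chi(R/\de^\ga)$ be 1 for $R\le\de^\ga$ and 0 for
$R\ge2\de^\ga$. Starting from $u=0$, correct $u$ repeatedly by solving
away the residual $u_{tt}+u_{\th\th}+\chi E(\chi u)$. By
Lemma~\ref{expand} each step gains a factor $R$. After finitely many
steps we have $u=O_*(R)$ with residual $O_*(R^{K+2})$. We use $\chi u$
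in \eqref{ansatz}.

Where $2\le|p|\le3$, our Lagrangian is the graph over the $(p,x)$ plane
with potential $v(\log|p|-\ha\log v+\ha)$, and $N_{\de,0}$ is given by
the same formula with $\de$ for $v$. Both potentials are $O_*(\de)$.
Interpolate between them with a cutoff, do likewise over the $(q,x)$
plane, and use $N_{\de,0}$ elsewhere. This gives a Lagrangian torus
$L^0$, isotopic to $N_{\de,0}$.

The volume form of the neck is comparable to $R^2\d t\w\d\th\w\d x$. So
$|\psi|_{L^0}|$ is $O_*(\de R^K)$ for $R\le\de^\ga$, and $O_*(\de/R)$
elsewhere. By the choice of $\ga$,
\begin{equation}
\bigl|\nabla^j(\psi|_{L^0})\bigr|\le C_j\de^{1/2}\rho^{K-j}
\quad\text{for all $j\ge0$.}
\label{err}
\end{equation}
The angle between $TL^0$ and $P$ is $O_*(v/R)$ for $\rho\le2$, and
$O_*(\de)$ elsewhere. So $L^0$ satisfies the estimates on the torus in
(ii) and (iii). On balls of radius $c\rho$, rescaled to unit size, it
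is a single graph with uniform bounds of all orders.

\subsection{Changing the K\"ahler form}
\label{s32}

Let $\|\cdot\|_{j,K}$ be the $C^{j,1/2}$ norm on tensors on $L^0$ in
which the $i$th derivative is compared with $\rho^{K-i}$. The next
lemma uses the usual decomposition along chains of balls \cite{DRS}.

\begin{lem}
\label{bog}
For each $j$ there is a linear operator $B$ from $3$-forms on $L^0$ with
integral zero to $2$-forms, with $\d Ba=a$ and
$\|Ba\|_{j+1,K+1}\le C\|a\|_{j,K}$, where $C$ is independent of~$\de$.
\end{lem}

\begin{proof}
Cover $L^0$ by balls $B_i$ of radius $c\rho_i$ with bounded overlap,
where $\rho_i$ is the value of $\rho$ at the centre, and take a
partition of unity $\phi_i$. Arrange the balls in a rooted tree, in
which each ball overlaps its parent in a definite fraction of its
volume. For balls in $\{\rho<\ha\}$, choose the parent by moving in the
direction of increasing $|\mu|$. By \eqref{shape}, $|\mu|+n^2$ then
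increases by a definite factor at each step. So the descendants of $B_i$
lie within distance $C\rho_i$ of it. The integral $m_i$ of $\sum\phi_la$,
summed over $B_i$ and its descendants, is thus at most
$C\rho_i^{K+3}\|a\|_{j,K}$ in modulus. It is zero at the root.

Let $e_i$ be a bump 3-form of integral 1 in the overlap of $B_i$ with
its parent. Then $a$ is the sum of the forms
$\phi_ia-m_ie_i+\sum_lm_le_l$, where $l$ runs over the children of $i$.
The $i$th form is supported in $B_i$, has integral zero, and has norm at
most $C\|a\|_{j,K}$. Apply to it the Bogovski\u\i\ operator of $B_i$,
which inverts $\d$, preserves compact support and gains one derivative
in H\"older spaces \cite{CoMc}, and sum.
\end{proof}

For a normal field $\nu$ on $L^0$, the pullback of $\psi$ from the graph
of $\nu$ is $\psi|_{L^0}+\d(\iota_\nu\psi)+Q(\nu)$. Here $Q$ is
quadratic in $\nu/\rho$ and $\nabla\nu$. Each of the three terms has
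integral zero, as $L^0$ is homologous to a fibre. The map
$\nu\mapsto\iota_\nu\psi|_{L^0}$ is a uniformly bounded isomorphism onto
2-forms, since $L^0$ is nearly SL. Take $j=k+6$. By \eqref{err},
Lemma~\ref{bog} and the contraction mapping theorem, there is $\nu$ with
$\|\nu\|_{j+1,K+1}\le C\de^{1/2}$ on whose graph $\psi$ vanishes.
Replace $\nu$ by a smooth approximation with the same bound, and let
$L^1$ be its graph. For fixed $\de$ we can make $\psi|_{L^1}$ as small
as we like in $C^j$.

The homotopy formula gives $\om|_{L^1}=\d\vartheta$ with
$|\nabla^i\vartheta|\le C\de^{1/2}\rho^{K+1-i}$ for $i\le j$. As $L^1$
is totally real, $(z,\xi)\mapsto\exp_z(J\xi)$ for $\xi\in T_zL^1$ with
$|\xi|\le c\rho(z)$ gives a tubular neighbourhood. On it define
\begin{equation*}
\vp=\vartheta_z(\xi)\,\chi_1\bigl(|\xi|/c\rho(z)\bigr)
+\ha\ep\,\Theta_z(\xi,\xi)\,\chi_1\bigl(|\xi|/c\bigr),
\end{equation*}
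where $\chi_1$ is a cutoff equal to 1 near 0 and supported in $[0,1)$,
and $\Theta$ is transferred to $L^1$ by normal projection. Extend $\vp$
by zero. With $\d^c\vp=-\d\vp\circ J$ we have
$\d^c\vp|_{L^1}=-\vartheta$, so $L^1$ is Lagrangian for
$\om_\de=\om+\d\d^c\vp$.

The $i$th derivative of the first term of $\vp$ is
$O(\de^{1/2}\rho^{K+2-i})$, so this term is $O(\de^{1/2})$ in $C^{k+2}$.
The second term changes the induced metric by $\ep\Theta$. Finally, the
linearization of the phase under Hamiltonian deformations of $L^1$ is
arbitrarily close to $\De$, which is invertible on functions of mean
zero. So the inverse function theorem gives an SL torus $L_\de$ for
$\om_\de$, as close as we like to $L^1$ in $C^3$. The passage from $L^0$
to $L_\de$ changes $\pi$ by $O(\de^{1/2}\rho^{K+2})$ and $y$ by
$O(\de^{1/2}\rho^{K+1})$, with corresponding bounds on derivatives. This
proves (i)--(iii).

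All the choices can be made continuously in $s$. For $B$ this is because
right inverses with a given bound form a convex set, so that local
choices in $s$ can be patched. At $s=0$ we have $v=\de$ and $E(0)=0$,
and all the corrections vanish. This proves (iv), and
Proposition~\ref{build}.

\section{Harmonic 1-forms on the tori}
\label{s4}

In this section we prove:

\begin{prop}
\label{zero}
There is a tensor $\Theta$ such that for all small $\ep\ne0$ there is a
function $\la$ for which $L_\de$ is crossed for all small $\de$.
\end{prop}

\subsection{The limiting problem}
\label{s41}

Let $\tilde N$ be the normalization of $N_0$, a closed connected
3-manifold. The double circle lifts to a circle $\Gamma_+$ in the sheet
$q=0$ and a circle $\Gamma_-$ in the sheet $p=0$. Give $\tilde N$ the
metric $g+\ep\Theta$ and the volume form $\Re\Om$.

For $\ep=0$, the family $N_{0,c}$ gives a harmonic 1-form $\xi^0$ on
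$\tilde N$. It is nowhere zero, and equals $\d x$ on $\{\rho\le3\}$. Let
$\xi^\ep$ be the harmonic form in the same class for $g+\ep\Theta$.

Let $\chi(\rho)$ be 1 for $\rho\le1$ and 0 for $\rho\ge2$. For a smooth
function $\si$ on $\R/\Z$ set
\begin{equation*}
H_+=\chi\,\si(x)\log|p|,\qquad H_-=-\chi\,\si(x)\log|q|.
\end{equation*}
Let $H$ be $H_\pm$ on the sheet containing $\Gamma_\pm$. By
\eqref{harm}, $|\De H|\le C/\rho$ off $\Gamma_\pm$. By
Lemma~\ref{model}, the fluxes of $\d H$ out of thin tubes around
$\Gamma_\pm$ tend to $\pm2\pi\int\si w|\pd_x|\,\d x$. So the function
$\De H$ has integral zero. Hence there is $u\in W^{1,2}(\tilde N)$,
unique up to a constant, such that $h^\ep_\si=H+u$ is harmonic off
$\Gamma_\pm$.

The function $h^\ep_\si$ is linear in $\si$, and smooth near any point
of $\Gamma_+$ near which $\si$ vanishes. Since $\De u\in L^{7/4}$ we
have $u\in C^{0,2/7}$, and interior estimates give
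\begin{equation}
|\d u|=O(\rho^{-5/7}).
\label{du}
\end{equation}

Fix $\si_0\ge0$ which is not identically zero but vanishes near some
$x_1$. Let $z_1$ be the point of $\Gamma_+$ over $x_1$.

\begin{lem}
\label{asym}
We can choose $\Theta$ so that $\d h^\ep_{\si_0}\w\xi^\ep\ne0$ at $z_1$
for all small $\ep\ne0$.
\end{lem}

\begin{proof}
If this holds at $\ep=0$, take $\Theta=0$. Otherwise
$\be=\d h^0_{\si_0}-c\,\xi^0$ vanishes at $z_1$ for some $c\in\R$.
Choose $e\ne0$ in $T_{z_1}\tilde N$ with $\xi^0(e)=0$. Let $G_e$ be the
derivative of the Green's function $G(z,\cdot)$ at $z=z_1$ in the
direction $e$. Both $\be$ and $\d G_e$ are harmonic on the connected set
$\tilde N\setminus(\Gamma_+\cup\Gamma_-)$, and unbounded there. By
unique continuation \cite{Aron} there is a small ball in $\{\rho>3\}$ on
which neither vanishes. Let $\Theta$ be their symmetric product, times a
nonnegative bump function on this ball.

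Then $\d h^\ep_{\si_0}-c\,\xi^\ep=\be+\ep\,\d\dot u+O(\ep^2)$, where
$\De\dot u=\dv\bigl(\Theta(\be^\sharp,\cdot)\bigr)$. So
\begin{equation*}
\d\dot u(e)=\pm\int_{\tilde N}\Theta(\be^\sharp,\nabla G_e)\,\Re\Om\ne0.
\end{equation*}
Therefore $\d h^\ep_{\si_0}\w\xi^\ep=\ep\,\d\dot u\w\xi^0+O(\ep^2)$ at
$z_1$, with nonzero leading term.
\end{proof}

Fix such $\Theta$ and $\ep$, and drop $\ep$ from the notation. Trivialize
$T^*\tilde N/\langle\xi\rangle$ over the disc
$\{q=0,\ x=x_1,\ |p|\le r\}$. If $r$ is small then $\d h_{\si_0}$ is
nowhere zero in this bundle, so its winding number on $|p|=r$ is 0. The
same is true on $|p|=r$ of $\d h_\si=\d h_{\si_0}+c_0\,\d h_1$, where
$\si=\si_0+c_0$ and $c_0>0$ is small.

On the other hand, \eqref{du} gives
$\d h_\si=c_0\,\d\log|p|+O(\rho^{-5/7})$ near $z_1$. As $p$ goes round a
circle, $\d\log|p|$ turns once in the plane of covectors annihilating
$\pd_x$. This plane does not contain $\xi$, since $\xi(\pd_x)\ne0$ for
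small $\ep$. So $\d h_\si$ has winding number $\pm1$ on $|p|=r'$ for
small $r'$. Thus
\begin{equation}
\begin{gathered}
\text{$\d h_\si$ and $\xi$ satisfy the conditions of
Definition~\ref{crossed}}\\
\text{on the annulus $\{q=0,\ x=x_1,\ r'\le|p|\le r\}$.}
\end{gathered}
\label{wind}
\end{equation}
Multiply $\si$ by a constant so that $0<\si\le1$, and define
$\la=1/\si$.

\subsection{Convergence}
\label{s42}

\begin{lem}
\label{conv}
There are harmonic $1$-forms $\be_\de,\xi_\de$ on $L_\de$ which converge
to $\d h_\si,\xi$ as $\de\to0$, uniformly away from $Z$.
\end{lem}

\begin{proof}
On the part of $L_\de$ where $\ha\le|p/q|\le2$, the identity $\si\la=1$
gives
\begin{equation*}
H_+-H_-=\si\log|\pi|=-\ell+\si\log|\pi/v|.
\end{equation*}
The last term is controlled by Proposition~\ref{build}(iii). Patch $H_+$
and $H_--\ell$ across this region with a cutoff in $|p/q|$, and
differentiate. We get a closed 1-form $\be'$ on $L_\de$ which is
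$\d H_+$ on the $p$ side, $\d H_-$ on the $q$ side, and zero for
$\rho\ge2$.

Use \eqref{lap} to compare $\De H_\pm$ at a point of $L_\de$ with its
value on the fibre through that point, which is $O(1/\rho)$ by
\eqref{harm}. The tangent planes, and the metrics in $C^1$, differ by
$O(\de^{1/3})$. Hence
\begin{equation}
|\dv\be'|\le C\bigl(\rho^{-1}+\de^{1/3}\rho^{-2}\bigr).
\label{div}
\end{equation}

Let $u$ be a function on $L_\de$ with mean zero on $\{\rho\ge\ha\}$. We
claim that
\begin{equation}
\int_{L_\de}\bigl(\rho^{-1}+\de^{1/3}\rho^{-2}\bigr)|u|
\le C\|\d u\|_{L^2}.
\label{hardy}
\end{equation}
The region $\{\rho\ge\ha\}$ is connected with bounded geometry, so the
Poincar\'e and trace inequalities deal with it and with the values of
$u$ on $|\mu|=1$. In the rest of the neck, integrate $\d u$ along the
curves of increasing $|\mu|$. On these, arc length is comparable to
$\d\mu/\rho$ and the volume element to $\d\mu$. By \eqref{shape},
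$\int_0^\mu\rho^{-1}\d\mu\le C\rho$ and $\int_0^1\rho^{-2}\d\mu\le C\ell$.
So by Fubini's theorem and the Cauchy--Schwarz inequality, the two terms
contribute at most $C\|\d u\|_{L^1}$ and
$C\de^{1/3}\ell^{3/2}\|\d u\|_{L^2}$. This proves \eqref{hardy}.

Let $\be_\de=\be'+\d u_\de$ be harmonic, with $u_\de$ normalized as
above. Then $\|\d u_\de\|^2_{L^2}=\int u_\de\dv\be'$, so
$\|\d u_\de\|_{L^2}$ is bounded by \eqref{div} and \eqref{hardy}. By
elliptic estimates a subsequence of $u_\de$ converges in $C^1$ away from
$Z$. The limit $u$ has finite energy, and $H+u$ is harmonic off
$\Gamma_\pm$. As circles have zero capacity, $H+u=h_\si$ up to a
constant. So $\be_\de\to\d h_\si$.

For $\xi_\de$, extend $\xi^0$ to a closed 1-form near $N_0$ which is
$\d x$ on $\{\rho\le3\}$. Its restriction to $L_\de$ has bounded
divergence by \eqref{lap}, and the same argument applies.
\end{proof}

Proposition~\ref{zero} follows from \eqref{wind} and Lemma~\ref{conv}.

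\section{Opening the neck}
\label{s5}

We must now join $L_\de$ to the fibres far from $N_0$ by a path of
nonsingular SL tori. The neck of $L_\de$ is in places much thinner than
the perturbation of $\om$, so a small-perturbation argument will not do.
Instead we move in a direction in the moduli space which widens the neck
everywhere.

Let $L$ be a good SL torus for $\om'$. Let $\al$ be the harmonic 1-form
Poincar\'e dual to the waist, defined up to sign. On the neck $\al=\d h$
for a function $h$. Add a tangent field to $J\al^\sharp$, to get a field
$V$ along $L$ with $|V|\le C|\al|$ and $\d x(V)=\d\mu(V)=0$ where
$|\mu|\le1$.

\subsection{An estimate for the velocity}
\label{s51}

\begin{lem}
\label{vel}
There are $\eta,C>0$ with the following property. Suppose
$\|\om'-\om\|_{C^4}\le\eta$, and $L$ is an $\eta$-good SL torus for
$\om'$ with $n\le\eta$. Let $a(x)$ be the mean of $\Re\d\pi(V)$ on the
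waist circle over $x$. Then for one choice of the sign of $\al$, and all
$x,x'$:
\begin{itemize}
\item[\rm(a)] $a(x)\ge n(x)^{1/2}/C$, and $|\d\pi(V)-a(x)|\le a(x)/10$
on the waist circle over~$x$.
\item[\rm(b)] $|V|\le Ca(x)\,n(x)^{-1/2}\rho^{-1/2}$ at points of the
neck over $x$, and at all points with $\rho\ge1$.
\item[\rm(c)] $a(x')\le Ca(x)\bigl(1+|x-x'|/n(x)\bigr)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_r(x)$ be the part of $L$ within distance $r$ of $(0,0,x,y_0)$,
where $y_0$ is a value of $y$ on the waist circle over $x$. Define
\begin{equation*}
I(x,r)=\inf_{c\in\R}\ r^{-3}\int_{B_r(x)}(h-c)^2.
\end{equation*}
The first three steps are compactness arguments, for sequences with
$\eta\to0$. If we rescale such a sequence about the centres above by
$r^{-1}$, with $n(x)\le r\to0$, then by \eqref{shape} a subsequence
converges away from $Z$ to a fibre $\{pq=b,\ y=0\}$ of the flat model.
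We have $b=0$ exactly when $n(x)/r\to0$. By the mean value inequality,
an $L^2$ bound for $h$ on a ball gives a pointwise bound on smaller
balls. Thin tubes about $Z$ have small volume, so the $L^2$ norms on
smaller balls converge.
\smallskip

\noindent{\it Step 1.} There are a large $A$ and a small $r_1$ such
that, for small $\eta$ and $An(x)\le r\le r_1$,
\begin{equation*}
I(x,r)\le2I(x,r/2)\quad\text{implies}\quad I(x,r/2)\le2I(x,r/4).
\end{equation*}
Otherwise we can rescale a sequence of counterexamples with $A\to\infty$
and $r_1\to0$, normalized by $I(x,r/2)=1$. The limit is a harmonic
function on each of two planes, extending over the axis as it is locally
bounded. For such a pair $I(r)=\sum_{j\ge0}c_jr^{2j}$ with $c_j\ge0$. We
have $I(1)\le2$, $I(\ha)=1$ and $I(\frac14)\le\ha$. By the
Cauchy--Schwarz inequality only one $c_j$ is nonzero, and then $4^j=2$.
This is impossible.
\smallskip

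\noindent{\it Step 2.} For small $\eta$ we have $I(x,r_1)\le2I(x,r_1/2)$
and $I(x,r_1)\asymp1$. Indeed, $\al$ minimizes the $L^2$ norm in its
class. Comparing with the derivative of a logarithmic cutoff on one half
of the neck gives $\|\al\|_{L^2}^2\le C/|\log\eta|$. So $\al\to0$ away
from $Z$ as $\eta\to0$. A loop passing once through the neck has period
$\pm1$, so $h$ tends to two constants, differing by 1, on the two
sheets. It is bounded on the neck by the maximum principle. So for fixed
small $r$, $I(x,r)$ tends to a positive constant times $1+O(r)$.

By induction from Steps 1 and 2, if $r_*=r_*(x)$ is the radius
$2^{-j}r_1$ in $[An(x),2An(x))$ then
\begin{equation}
I(x,r)\le C\,(r/r_*)\,I(x,r_*)\quad\text{for $r_*\le r\le r_1$.}
\label{growth}
\end{equation}

\noindent{\it Step 3.} Rescale by $n(x)^{-1}$, normalize $I(x,r_*)=1$,
and let $\eta\to0$. The limit is a nonconstant harmonic function $h$ on
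$\{pq=b\}\times\R$, with $|b|=\ha$, and $I(r)\le Cr$ for large $r$. The
function $\pd_xh$ is harmonic, and its mean square on the ball of radius
$r$ is $O(1/r)$ by Caccioppoli's inequality. So it vanishes, by the mean
value inequality. By Lemma~\ref{model}, $h$ is then a harmonic function
of $\log p$ on the cylinder, with $|h|\le C(|p|+|q|)^{1/2}$. Hence
$h=c+a\log|p|$, with $a\ne0$.

The normal field corresponding to $a\,\d\log|p|$ has $\d\pi=a$. So for
small $\eta$ we have $|\d\pi(V)-a(x)|\le|a(x)|/10$ on the waist, and
\begin{equation}
|a(x)|\asymp I(x,r_*)^{1/2}.
\label{aI}
\end{equation}
In particular the continuous function $a$ has no zeroes, and we can make
it positive.
\smallskip

\noindent{\it Step 4.} Taking $r=r_1$ in \eqref{growth} gives
$a\ge n^{1/2}/C$, which completes (a). For $\rho\le r_1/C$, part (b)
follows from \eqref{growth}, \eqref{aI} and the gradient estimate on
balls of radius $c\rho$. For larger $\rho$ it follows from (a), as
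$|\al|\le C$ there. For (c), note that $a(x')$ is at most $C$ times the
oscillation of $h$ on $B_{r_*(x')}(x')$. By \eqref{shape} this set lies
in $B_r(x)$ for $r=C(|x-x'|+n(x))$. If $2r\le r_1$, apply the mean value
inequality and \eqref{growth}. If $2r>r_1$, use (a) and the bound on
the oscillation of $h$ from Step~2.
\end{proof}

\subsection{The path of tori}
\label{s52}

Fix $\eta$ as in Lemma~\ref{vel}. Define the {\it width} $\wid L$ to be
the maximum of $\Re\pi$ on the waist.

\begin{prop}
\label{path}
There are $v_*,\ep_0,c>0$ with the following property. Suppose
$\|\om'-\om\|_{C^4}\le\ep_0$, and $L$ is an $\ep_0$-good SL torus for
$\om'$. Suppose $v:\R/\Z\to(0,\ep_0]$ is smooth with $|v_x|\le v^{3/4}$,
and
\begin{equation}
|\pi-v|\le\ep_0(v+\rho^3),\quad |y|\le\ep_0(v^{3/4}+\rho^2)
\quad\text{on $L\cap\{\rho\le2\}$.}
\label{init}
\end{equation}
Then there is a path of $\eta$-good SL tori for $\om'$ from $L$ to a
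torus $\hat L$ with $\wid\hat L=v_*$ and $n\ge c$. The torus $\hat L$
depends continuously on $(\om',L)$.
\end{prop}

\begin{proof}
Let $L^\tau$ be the path in the moduli space with $L^0=L$ whose velocity
is the form $\al$ of Lemma~\ref{vel}. Follow it for as long as it is
$\eta$-good with $n\le\eta$ and $\wid\le v_*$. Move points by $V$, so
that those with $|\mu|\le1$ keep their values of $x$ and $\mu$. Define
\begin{equation*}
v_\tau(x)=v(x)+\int_0^\tau a(x,\tau')\,\d\tau'.
\end{equation*}
By \eqref{init} and Lemma~\ref{vel}(a), $|\pi-v_\tau|\le v_\tau/5$ on the
waist. Hence
\begin{equation*}
n^2\asymp v_\tau\le Cv_*,\qquad \rho^2\asymp|\mu|+v_\tau .
\end{equation*}
So $n<\eta$ if $v_*$ is small. Also the width is strictly increasing.

We now integrate parts (b) and (c) of Lemma~\ref{vel} in $\tau$, using
$a\,\d\tau=\d v_\tau$ and $|\d\pi|\le C\rho$. Points outside
$\{|\mu|\le1\}$ move a distance at most $Cv_*^{3/4}$. On
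$L^\tau\cap\{|\mu|\le1\}$ we get
\begin{equation}
|\pi|\le C\rho^{1/2}v_\tau^{3/4}+C\ep_0\rho^3,\qquad
|y|\le C\rho^{-1/2}v_\tau^{3/4}+C\ep_0\rho^2.
\label{disp}
\end{equation}
For all $x,x'$ we get
\begin{equation}
v_\tau(x')-v(x')\le C\bigl(v_\tau(x)+|x-x'|^{1/2}v_\tau(x)^{3/4}\bigr).
\label{slow}
\end{equation}
The hypothesis on $v_x$ also gives $v(x')\le8v(x)+|x-x'|^4$.

We claim that if $v_*$ and $\ep_0$ are small then $L^\tau$ is
$\eta/2$-good. If not, take a sequence of counterexamples with
$v_*,\ep_0\to0$. By the estimates above they converge to $N_0$ away from
$Z$, in $C^0$ and hence in $C^1$. So there are points $z_i$ at which the
angle with $P$ exceeds $\eta/2$, with $r_i=\rho(z_i)\to0$. Rescale by
$r_i^{-1}$ about $(0,0,x(z_i),0)$. A subsequence converges to an SL
current $L_\infty$ in the flat model, and the convergence is $C^1$ away
from $Z$. Since $v_\tau(x(z_i))\le Cr_i^2$, equations \eqref{disp} and
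\eqref{slow} give
\begin{equation*}
|\pi|\le C\rho^{1/2}(1+|x|)^{3/8},\qquad
|y|\le C\rho^{-1/2}(1+|x|)^{3/8}\quad\text{on $L_\infty$.}
\end{equation*}

Now $L_\infty$ consists of two Lipschitz graphs as in \S\ref{s23}, so
the mean of $y^2$ on the ball of radius $r$ is $O(r^{-1/4})$. As $y^2$
is subharmonic, $y=0$ on $L_\infty$. By Lemma~\ref{model},
$L_\infty\setminus Z$ is the product of $\R$ and a closed holomorphic
curve in $\C^2\setminus\{0\}$. This extends over 0 by the Remmert--Stein
theorem. Its two ends are graphs over the coordinate axes, on which the
holomorphic function $\pi$ is $O(\rho^{1/2})$, and so bounded. Hence
$\pi$ is constant on each irreducible component. But then $L_\infty$ is
tangent to $P$, contradicting the choice of $z_i$. This proves the
claim.

Along the path $n$ is bounded below, and good SL tori with $n$ bounded
below form a compact family. So by the claim and Theorem~\ref{mclean}
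the path continues until its width is $v_*$. This takes finite time, by
Lemma~\ref{vel}(a). The end point depends continuously on $(\om',L)$, as
the width is strictly increasing. Finally, take $\ep_0\le v_*/4$, and
apply \eqref{slow} with $x'$ a point at which the width is attained.
This bounds $v_\tau(x)$, and so $n(x)$, below at the end point in terms
of~$v_*$.
\end{proof}

The constants in Proposition~\ref{path} depend only on $f$, $\om$ and
$\Om$. We may decrease $\ep_0$ without changing $v_*$ and~$c$.

\section{Fibrations are unstable}
\label{s6}

\subsection{Proofs of the main theorems}
\label{s61}

\begin{prop}
\label{key}
Let $N_*$ be a nonsingular fibre of $f$, and let $k\ge4$ and $\ep_*>0$.
Then there are a K\"ahler form $\om'=\om+\d\d^c\vp$ with
$\|\om'-\om\|_{C^k}<\ep_*$, and a path of embedded SL tori for $\om'$,
from a crossed torus to a torus within $\ep_*$ of $N_*$ in $C^1$.
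\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of $\eta$-good SL tori for $\om$ with width
$v_*$ and $n\ge c$. It is compact. The subset $\mathcal K_0$ of fibres
of $f$ is closed. It is also open in $\mathcal K$, as by
Theorem~\ref{mclean} all small deformations of a nonsingular fibre are
fibres. So $\mathcal K_0$ and $\mathcal K\setminus\mathcal K_0$ have
disjoint $C^1$ neighbourhoods $\mathcal V_0$ and $\mathcal V_1$.

The nonsingular fibres of $f$ form a connected family, so $\mathcal K_0$
and $N_*$ lie in a compact, path-connected set of them. By
Theorem~\ref{mclean} we can take $\mathcal V_0$ and $\ep_0<\ep_*$ so
small that, if $\|\om'-\om\|_{C^4}\le\ep_0$, each SL torus for $\om'$ in
$\mathcal V_0$ is joined by a path of SL tori to one within $\ep_*$ of
$N_*$. By compactness, we can decrease $\ep_0$ further so that each
$\hat L$ in Proposition~\ref{path} lies in
$\mathcal V_0\cup\mathcal V_1$.

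Choose $\Theta$ by Proposition~\ref{zero}, then $\ep\ne0$ with
$C_\Theta|\ep|<\ep_0/2$, then $\la$, and lastly $\de$ small. Let
$(\om_s,L_s)$ for $s\in[0,1]$ be the family in
Proposition~\ref{build}(iv). Then $L_1$ is crossed, and
$\|\om_s-\om\|_{C^k}\le\ep_0$. Each $(\om_s,L_s)$ satisfies the
hypotheses of Proposition~\ref{path}, by Proposition~\ref{build} and the
bound $|v_x|\le C\ell v$.

We get a continuous family $\hat L_s$ in $\mathcal V_0\cup\mathcal V_1$.
At $s=0$ the metric is $\om$ and the path starts at a fibre, so it
consists of fibres, and $\hat L_0\in\mathcal K_0$. Hence
$\hat L_1\in\mathcal V_0$, and we take $\om'=\om_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{allard} there is a neighbourhood $W$ of $N_*$ such that,
for $\om'$ near $\om$ in $C^4$, every SL cycle of class $[N_*]$
supported in $W$ belongs to the connected family of deformations of
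$N_*$ given by Theorem~\ref{mclean}. We may suppose $\ep_*$ is small.
Then Proposition~\ref{key} gives a K\"ahler form for which this family
is joined to a crossed torus. By Theorem~\ref{mclean}, and since being
crossed is open, the same holds on a $C^k$ neighbourhood $\mathcal U$ of
that form. Now apply Proposition~\ref{nofibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k3}]
First let $m=3$, and apply Proposition~\ref{key} near a nodal fibre. For
$m>3$, multiply the resulting K\"ahler manifold by $(\C/\Z^2)^{m-3}$,
and the tori by $(\R/\Z)^{m-3}$. The crossed torus remains crossed, with
the new $\d x_j$ as extra forms $\xi_j$. So the previous proof gives the
conclusion of Theorem~\ref{main} for every $m\ge3$. It remains to show
that, for $\om'$ close enough to $\om$, any SL fibration of class $\ga$
has a fibre in $W$.

Fix $z\in N_*$. By compactness and monotonicity, it is enough to show
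that $N_*$ is the only SL cycle $C$ for $\om$ of class $\ga$ through
$z$. The form $\Re\Om_Y\w\d x_1\w\cdots\w\d x_{m-2}$ is a calibration,
with the same integral over $\ga$ as $\Re\Om$. So it calibrates $C$.
Almost every tangent plane of $C$ is therefore the sum of the span of
the $\pd/\pd x_j$ and a complex line in the elliptic surface $Y$.

Pull back an area form from the base of the elliptic fibration, and
wedge it with $\d x_1\w\cdots\w\d x_{m-2}$. The result is nonnegative on
such planes, and has integral zero over $\ga$. So the tangent planes of
$C$ lie in the kernel of the derivative of the product fibration. It
follows that the part of $C$ over any Borel subset of the base is a
cycle. The parts over shrinking neighbourhoods of the image of $z$ have
mass bounded below, by monotonicity. So the part of $C$ in $N_*$ is a
positive multiple of $N_*$, and comparing masses gives $C=N_*$.
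\end{proof}

\subsection{Discussion}
\label{s62}

The construction takes place inside $U$, and the potential $\vp$ has
compact support there. So Proposition~\ref{key} applies equally to
noncompact almost Calabi--Yau 3-folds, and it needs no information about
the rest of the fibration. However the other singular fibres behave, one
ordinary fibre is enough to make a fibration unstable.

Our results are consistent with Joyce's. If the metric is invariant
under a ${\rm U}(1)$-action fixing $Z$, then $\d h_{\si_0}$ and $\xi$
are both invariant, so they are parallel at $z_1$. The stagnation point
then stays on the axis, as the positivity of intersections in
\cite[\S 6]{Joyc2} requires. Lemma~\ref{asym} is the only place where we
break this symmetry, and an arbitrarily small asymmetry suffices.

The sets $\mathcal U$ we have found are thin, since the neck must be of
order $\de^{C/2}$ along part of the circle for a large $C$, while it is
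of order $\de^{1/2}$ elsewhere. We expect, but have not proved, that the
ribbon picture of \cite[\S 7]{Joyc3} is correct for perturbations under
which the neck closes only at isolated points, and to low order. If so,
then K\"ahler forms with and without SL fibrations both form sets with
interior accumulating at $\om$. In any case, a proof of the strong SYZ
Conjecture which deforms a smooth model fibration to the Ricci-flat
metric cannot rely only on the smallness of the error in $C^k$. It must
also control the shape of the error along each singular circle.

\end{document}
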